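\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,natbib}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\pp}{{\sf p}}
\newcommand{\ff}{{\sf f}}
\newcommand{\es}{\tilde\theta^{\textsc{es}}}
\newcommand{\uk}{\underline{\kappa}}
\newcommand{\epr}{\hfill$\blacksquare$\par\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\title{\bf A short proof of the oracle inequalities\\ for Exponential Screening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Gaussian regression with fixed design, the Exponential Screening
estimator of Rigollet and Tsybakov satisfies a sharp oracle inequality
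whose remainder is the smallest of three terms. They depend on the rank of
the design, on the $\ell_0$ norm and on the $\ell_1$ norm of the oracle.
We give a short, self-contained proof of this theorem. The risk of the
mixture is controlled by the convexity of $s\log s$. The cost of a sparsity
pattern is then bounded by a linear function of its size, so that the
oracle can be sparsified one coordinate at a time. A single substitution
gives the $\ell_0$ rate, the $\ell_1$ rate and all the $\ell_q$ rates in
between, with constants at least as good as the original ones. We correct
one weight in the definition of the estimator, without which the theorem
fails. We also prove the matching minimax lower bound without a packing
lemma or Fano's inequality.
\end{abstract}

\noindent{\bf Mathematics Subject Classifications:} Primary 62G08,
Secondary 62J05, 62C20.

\noindent{\bf Key Words:} Exponential weights, sparsity oracle
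inequalities, Stein's identity, randomized rounding, minimax rates.

\section{Introduction}

A sparsity oracle inequality compares the risk of an estimator with the
best tradeoff between the approximation error of a linear combination and
its sparsity. \citet{RT11}, hereafter RT, obtained such an inequality for an
exponentially weighted mixture of least squares estimators, called
\emph{Exponential Screening} ({\sc es}). It has leading constant one, it
only requires a normalized dictionary, and it holds for the $\ell_0$ and
$\ell_1$ norms simultaneously. This is their main result (Theorems~3.1
and~3.2; our numbering refers to the arXiv version). Their Theorem~5.3 shows
that the rate is optimal.

The proof in RT has two parts. The first one is imported from
\citet{LB06}, who compute an unbiased estimate of the risk of the mixture
and bound it through the entropy of the weights. This bound was extended
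to affine estimators by \citet{DS12}. The short proof of \citet{Dal22}
treats mixtures of fixed vectors rather than of projections. The second
part passes from $\ell_0$ to $\ell_1$ by Maurey's method \citep{Pis81}. One
draws $k$ functions from the dictionary and optimizes over the integer $k$,
which also appears inside a logarithm. Several regimes have to be
separated (Lemmas~8.1 and~8.2 of RT). Later treatments keep this
scheme: see \citet{RH23} for a version with a cruder logarithm, and
\citet{WPGY14,DRXZ14} for $\ell_q$ norms.

This note makes three contributions.
\begin{itemize}
\item[(i)] We derive the Leung--Barron bound from a differential
inequality that is preserved under mixing. The weights are never
differentiated and no entropy is needed.
\item[(ii)] We linearize the $\ell_0$ remainder \emph{before} sparsifying
the oracle. This is the main simplification. The only parameter left is a
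real number $\lambda$, and one explicit value of $\lambda$ works in all
regimes. As a by-product, a term of order $\sigma^2(\log M)/n$ disappears
from the inequality of RT.
\item[(iii)] We prove the lower bound by a second moment computation in
each of several blocks of coordinates. Only the lower half of the
isometry assumption of RT is used.
\end{itemize}
The tools have well-known origins. The formula for the risk in terms of a
Laplacian is due to \citet{Ste81}. \citet{Geo86} applied it to mixtures,
using the fact that mixing preserves superharmonicity; (i) is a variant of
his idea and a rearrangement of the computation of \citet{LB06}.
Independent rounding with a real step size is a form of Maurey's method
used for $\ell_1$ penalties by \citet{BHLL08} and \citet{CB14}. The rounding
lemma below can also be deduced from the exact relaxation of the $\ell_0$
penalty in \citet{SBA15}. In (iii) we combine the method of \citet{Ass83}
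with the classical independent block prior \citep[see][and references
therein]{GWM22}. None of these results is assumed here. We use only
Gaussian integration by parts and elementary inequalities.

Section~\ref{SEC:model} fixes the notation. Section~\ref{SEC:UB} defines the
estimator and proves the oracle inequalities, and Section~\ref{SEC:LB}
discusses their optimality. The appendix contains the rounding lemma, the
proof of the lower bound, and an example showing that one weight in RT has
to be corrected.

\section{Model and notation}\label{SEC:model}

We observe $Y_i=\eta(x_i)+\xi_i$, $i=1,\dots,n$, where the $x_i$ are fixed,
the function $\eta$ is unknown, and the $\xi_i$ are independent
$\mathcal N(0,\sigma^2)$ variables with $\sigma>0$ known. Write
$\bY=(Y_1,\dots,Y_n)^\top$,
$\langle f,g\rangle=n^{-1}\sum_if(x_i)g(x_i)$ and
$\|f\|^2=\langle f,f\rangle$. Given a dictionary $f_1,\dots,f_M$ and
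$\theta\in\R^M$, set $\ff_\theta=\sum_j\theta_jf_j$. The matrix
$\bX=(f_j(x_i))_{i,j}$ has rank $R$. We write $|\cdot|_p$ for the $\ell_p$
norm, $M(\theta)$ for the number of non-zero entries of $\theta$, $\wedge$
and $\vee$ for minimum and maximum, and $[\cdot]$ for the integer part.

The proofs use the rescaled quantities
\[
y=\frac{\bY}{\sigma},\qquad \mu=\E y,\qquad A=\frac{\bX}{\sqrt n},\qquad
\beta=\frac{\sqrt n}{\sigma}\,\theta .
\]
Thus $z=y-\mu$ is a standard Gaussian vector, the columns $a_j$ of $A$
satisfy $|a_j|_2=\|f_j\|$, and
\[
|A\beta-\mu|_2^2=\frac{n}{\sigma^2}\,\|\ff_\theta-\eta\|^2 .
\]

\section{Oracle inequalities for Exponential Screening}\label{SEC:UB}

For a sparsity pattern $\pp\in\{0,1\}^M$ with $|\pp|$ ones, let
$\hat\theta_\pp$ minimize $|\bY-\bX\theta|_2$ among the vectors supported by
$\pp$. Let $R_\pp$ be the dimension of ${\rm span}\{a_j:\pp_j=1\}$ and let
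$Q_\pp$ be the projector onto its orthogonal complement. Then
$\bX\hat\theta_\pp/\sigma=y-Q_\pp y$. Define
\begin{equation}\label{EQ:def}
\es=\frac{\sum_\pp\pi_\pp g_\pp(y)\,\hat\theta_\pp}{\sum_\pp\pi_\pp g_\pp(y)},
\qquad
g_\pp(y)=\exp\Big(-\frac{|Q_\pp y|_2^2}{4}-\frac{d_\pp}{2}\Big),
\qquad d_\pp=|\pp|\wedge R .
\end{equation}
The prior is that of RT. With $\bone=(1,\dots,1)$ and $0^0=1$, it is given by
\[
\pi_\bone=\frac12,\qquad
\pi_\pp=\frac1H\Big(\frac{|\pp|}{2eM}\Big)^{|\pp|}\ \text{ if }|\pp|<R,
\qquad H=2\sum_{k=0}^R\binom Mk\Big(\frac k{2eM}\Big)^k,
\]
and $\pi_\pp=0$ otherwise. Its total mass is at most $1$, and $H\le4$ because
$\binom Mk\le(eM/k)^k$.

RT write $|\pp|$ where we write $d_\pp$. This affects only the weight of the
full pattern $\bone$, and only when $R<M$. With that weight their theorem is
false, as shown in Subsection~\ref{SUB:ex}. Our proofs work for any $d_\pp$
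with $R_\pp\le d_\pp\le|\pp|\wedge R$. In particular, they cover
$d_\pp=R_\pp$, the choice made later in \citet{RT12}.

Denote the rescaled risk by
$r=n\sigma^{-2}\,\E\|\ff_{\es}-\eta\|^2$. We begin with the bound of
\citet{LB06}.

\begin{lem}\label{LEM:mix}
For every pattern $\pp$ with $\pi_\pp>0$,
\[
r\le|Q_\pp\mu|_2^2+2d_\pp-R_\pp+4\log(1/\pi_\pp).
\]
\end{lem}

\noindent{\sc Proof.} Let $G=\sum_\pp\pi_\pp g_\pp$ and $V=\nabla G/G$. Since
$\nabla g_\pp(y)=-\frac12g_\pp(y)Q_\pp y$, we have $\bX\es/\sigma=y+2V(y)$.
Every derivative of $g_\pp$ is $g_\pp$ times a polynomial, so $V$ and its
first derivatives have polynomial growth. Gaussian integration by parts
gives $\E[z^\top V(y)]=\E\,{\rm div}\,V(y)$, and
${\rm div}\,V=\Delta G/G-|V|_2^2$. Hence
\begin{equation}\label{EQ:stein}
r=\E|z+2V(y)|_2^2=n+4\,\E\,\frac{\Delta G(y)}{G(y)} .
\end{equation}
Next, as $d_\pp\ge R_\pp$,
\[
\Delta g_\pp=\Big(\frac{|Q_\pp y|_2^2}{4}-\frac{n-R_\pp}{2}\Big)g_\pp
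\le-g_\pp\log g_\pp-\frac n2\,g_\pp .
\]
The function $s\log s$ is convex and vanishes at $0$, and
$\sum_\pp\pi_\pp\le1$. By Jensen's inequality, $G$ therefore satisfies the
same inequality: $\Delta G\le-G\log G-nG/2$. Inserting this
in~\eqref{EQ:stein} and using $G\ge\pi_\pp g_\pp$, we get
\[
r\le-4\,\E\log G(y)-n\le\E|Q_\pp y|_2^2-n+2d_\pp+4\log(1/\pi_\pp).
\]
Finally, $\E|Q_\pp y|_2^2=|Q_\pp\mu|_2^2+n-R_\pp$. \epr

The next step is an oracle inequality whose remainder is linear in the
$\ell_0$ norm, with a slope that we are free to choose.

\begin{thm}\label{TH:lin}
For any dictionary, any $\beta\in\R^M$ and any $\lambda>0$,
\begin{align}
r&\le|A\beta-\mu|_2^2+R+4\log2,\label{EQ:rank}\\
r&\le|A\beta-\mu|_2^2+4\lambda^2M(\beta)+5eMe^{-\lambda^2}+8\log2.\label{EQ:lin}
\end{align}
\end{thm}

\noindent{\sc Proof.} We have $|Q_\pp\mu|_2\le|A\beta-\mu|_2$ whenever $\pp$
contains the support of $\beta$. Thus Lemma~\ref{LEM:mix} with $\pp=\bone$
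gives~\eqref{EQ:rank}. Set $k=M(\beta)$ and $c(k)=2k+4k\log(2eM/k)$, with
$c(0)=0$. Then
\[
r\le|A\beta-\mu|_2^2+c(k)+8\log2 .
\]
For $k\ge R$ this follows from~\eqref{EQ:rank}. For $k<R$ it is
Lemma~\ref{LEM:mix} applied to the support of $\beta$, together with
$H\le4$. It remains to bound $c$ by a tangent line. Since $\log s\le s/e$,
for $k\ge1$ we have
\[
c(k)=4\lambda^2k+4k\log\frac{2e^{3/2}Me^{-\lambda^2}}{k}
\le4\lambda^2k+8\sqrt e\,Me^{-\lambda^2},
\]
and the resulting bound is trivial for $k=0$. As $8\sqrt e<5e$, we
obtain~\eqref{EQ:lin}. \epr

We can now prove the main result.

\begin{thm}\label{TH:main}
Assume that $\max_j\|f_j\|\le1$. Let $q\in[0,1]$, $\theta\in\R^M$, and
$v=\sum_{j:\theta_j\ne0}(\sqrt n|\theta_j|/\sigma)^q$. Then, for all
$n,M\ge1$,
\[
\E\|\ff_{\es}-\eta\|^2\le\|\ff_\theta-\eta\|^2
+\frac{\sigma^2}{n}\Big\{R\wedge9v\Big(\log\Big(1+\frac{eM}{v}\Big)\Big)^{1-q/2}\Big\}
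+\frac{8\sigma^2}{n}\log2,
\]
where the braces are read as $0$ if $\theta=0$. For $q=0$ the assumption on
the norms $\|f_j\|$ is not needed.
\end{thm}

\noindent{\sc Proof.} The term $R$ comes from~\eqref{EQ:rank}. For $\theta=0$,
let $\lambda\to\infty$ in~\eqref{EQ:lin}. Suppose that $\theta\ne0$. Applying
\eqref{EQ:lin} to the vector given by Lemma~\ref{LEM:round} in the appendix,
we find
\[
r\le|A\beta-\mu|_2^2+4\sum_{j=1}^M\big(\lambda^2\wedge\lambda|\beta_j|\big)
+5eMe^{-\lambda^2}+8\log2 .
\]
A minimum is at most a weighted geometric mean, so the sum is at most
$v\lambda^{2-q}$. Put $x=eM/v$ and choose $\lambda^2=\log(1+x)$. Then
\[
eMe^{-\lambda^2}=v\,\frac{x}{1+x}\le v\,(1\wedge\lambda^2)\le v\lambda^{2-q}.
\]
The two middle terms thus add up to at most $9v\lambda^{2-q}$, as claimed.
For $q=0$ we have $v=M(\beta)$, and we can use~\eqref{EQ:lin} directly,
without Lemma~\ref{LEM:round}. \epr

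The case $q=0$ is Theorem~3.1 of RT. To recover their Theorem~3.2, set
$\varphi(0)=0$ and, for $\theta\neq0$,
\[
\varphi(\theta)=\frac{\sigma^2R}{n}\wedge
\frac{9\sigma^2M(\theta)}{n}\log\Big(1+\frac{eM}{M(\theta)}\Big)\wedge
\frac{9\sigma|\theta|_1}{\sqrt n}
\sqrt{\log\Big(1+\frac{eM\sigma}{|\theta|_1\sqrt n}\Big)} .
\]

\begin{cor}\label{COR:main}
Assume that $\max_j\|f_j\|\le1$. For every $\theta\in\R^M$,
\begin{equation}\label{EQ:cor}
\E\|\ff_{\es}-\eta\|^2\le\|\ff_\theta-\eta\|^2+\varphi(\theta)
+\frac{8\sigma^2}{n}\log2 .
\end{equation}
If $\langle\ff_\theta,\eta\rangle\le\|\ff_\theta\|^2$, and in particular if
$\eta=\ff_\theta$, then $\varphi(\theta)$ can be replaced by
$\varphi(\theta)\wedge|\theta|_1^2$.
\end{cor}

\noindent{\sc Proof.} For~\eqref{EQ:cor}, take $q=0$ and $q=1$ in
Theorem~\ref{TH:main}. For the second claim, apply~\eqref{EQ:cor} to the zero
vector and observe that
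\[
\|\eta\|^2-\|\ff_\theta-\eta\|^2
=2\langle\ff_\theta,\eta\rangle-\|\ff_\theta\|^2
\le\|\ff_\theta\|^2\le|\theta|_1^2 .
\]
\epr

Corollary~\ref{COR:main} contains all the assertions of Theorem~3.2 in RT.
There, the $\ell_1$ term has $11$ and $3eM$ instead of $9$ and $eM$, and
$4|\theta|_1^2$ appears instead of $|\theta|_1^2$. Moreover, their version
of~\eqref{EQ:cor} has the additional term $9\sigma^2\log(1+eM)/n$. For
$0<q<1$, the rates in Theorem~\ref{TH:main} are those of
\citet{WPGY14} and \citet{DRXZ14}.

\section{Optimality of the rate}\label{SEC:LB}

\subsection{Assumption on the dictionary}

Fix $\delta>0$ and integers $M\ge2$, $1\le S\le M$. Set
\[
u=\frac{\delta\sqrt n}{\sigma},\qquad h(x)=x\log\Big(1+\frac{eM}{x}\Big),
\qquad \zeta=R\wedge h(S)\wedge\sqrt{uh(u)}\wedge u^2 .
\]
Note that $h(x)$ is increasing and $h(x)/x$ is decreasing for $x>0$. The
quantity $\sigma^2\zeta/n$ is the rate $\zeta_{n,M,R}(S,\delta)$ of RT.
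Following them, let $m$ be the largest positive integer with
$mh(m)\le u^2$, or $m=0$ if there is none. Put
$k=S\wedge(m\vee1)\wedge[M/2]$. We assume that, for some $\uk>0$,
\begin{equation}\label{EQ:iso}
\max_j\|f_j\|\le1,\qquad
\|\ff_\omega\|^2\ge\uk\,|\omega|_2^2\quad
\text{for all }\omega\in\{-1,0,1\}^M\text{ with }M(\omega)\le2k .
\end{equation}
Theorem~5.3 of RT requires~\eqref{EQ:iso} and also an upper bound
$\|\ff_\omega\|^2\le\bar\kappa|\omega|_2^2$.

\subsection{The lower bound}

Let $\Theta$ be the set of non-zero vectors $\theta$ with non-negative
entries such that $M(\theta)\le S$ and $|\theta|_1\le\delta$. We write
$E_\eta$ for the expectation when the regression function is $\eta$.

\begin{thm}\label{TH:low}
Under~\eqref{EQ:iso}, every estimator $T$ satisfies
\[
\sup_{\theta\in\Theta}\sup_\eta
\big\{E_\eta\|T-\eta\|^2-\|\ff_\theta-\eta\|^2\big\}
\ \ge\ \sup_{\theta\in\Theta}E_{\ff_\theta}\|T-\ff_\theta\|^2
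\ \ge\ \frac{\uk}{224}\,\frac{\sigma^2\zeta}{n} .
\]
\end{thm}

The proof is in Subsection~\ref{SUB:low}. When $\eta=\ff_\theta$ with
$\theta\in\Theta$, Corollary~\ref{COR:main} bounds the risk of the {\sc es}
estimator by $\sigma^2(9\zeta+8\log2)/n$. If $\delta\ge\sigma/\sqrt n$, then
$\zeta\ge1$ and the two bounds match up to a factor depending only on $\uk$.

RT state their bound with the factor $\uk/\bar\kappa$ in place of $\uk$.
Theorem~\ref{TH:low} implies that statement when $\bar\kappa\ge1$, for
example when some $f_j$ has norm one. Such a restriction cannot be
avoided. Multiplying the dictionary by a small $\varepsilon$ leaves
$\uk/\bar\kappa$ and $\zeta$ unchanged, while the zero estimator then has
risk at most $\varepsilon^2\delta^2$ on $\Theta$. The factor that their proof
gives in general is of order $\uk/(\bar\kappa\vee1)\le\uk$.

\section{Appendix}

\subsection{A rounding lemma for the upper bound}

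\begin{lem}\label{LEM:round}
Assume that $\max_j|a_j|_2\le1$. For every $\beta\in\R^M$ and $\lambda>0$
there exists $b\in\R^M$ such that
\[
|Ab-\mu|_2^2+4\lambda^2M(b)\le|A\beta-\mu|_2^2
+4\sum_{j=1}^M\big(\lambda^2\wedge\lambda|\beta_j|\big).
\]
\end{lem}

\noindent{\sc Proof.} Draw the $b_j$ independently. If $|\beta_j|>\lambda$,
set $b_j=\beta_j$. Otherwise, set $b_j=2\lambda\,{\rm sign}(\beta_j)$ with
probability $|\beta_j|/(2\lambda)$, and $b_j=0$ with the remaining
probability. Then $b$ has mean $\beta$, so the expectation of the left-hand
side is at most
\[
|A\beta-\mu|_2^2+\sum_{j=1}^M\big\{{\rm Var}(b_j)+4\lambda^2\,\mathbb P(b_j\ne0)\big\}.
\]
The $j$th summand equals $4\lambda^2$ if $|\beta_j|>\lambda$, and is at most
$2\lambda|\beta_j|+2\lambda|\beta_j|$ otherwise. Some realization of $b$
does at least as well as the expectation. \epr

\subsection{Proof of Theorem~\ref{TH:low}}\label{SUB:low}

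The first inequality follows by taking $\eta=\ff_\theta$. For the second
one, choose $k$ disjoint blocks of $L=[M/k]\ge2$ coordinates each. Let
$J=(J_1,\dots,J_k)$ consist of one index from each block, drawn uniformly
and independently. Let $\beta_J$ be equal to
\[
\tau=\frac uk\wedge\sqrt{\frac{\log L}{2}}
\]
at these indices and to $0$ elsewhere, so that
$\sigma\beta_J/\sqrt n\in\Theta$. Given $J$, let $y$ have mean $A\beta_J$.

Put $t=(T(x_i)/\sigma)_{i\le n}$, let $\hat J$ minimize $|t-A\beta_{J'}|_2$
over all possible values $J'$ of $J$, and let $N$ be the number of blocks
$i$ with $\hat J_i\ne J_i$. By~\eqref{EQ:iso} and the triangle inequality,
\begin{equation}\label{EQ:red}
2\uk\tau^2N\le|A\beta_{\hat J}-A\beta_J|_2^2\le4|t-A\beta_J|_2^2 .
\end{equation}
Fix a block $i$ and condition on the indices in the other blocks. Let $P_j$
be the law of $y$ when $J_i=j$, and let $P_0$ be its law when block $i$ is
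set to zero. These are Gaussian laws whose means differ by $\tau a_j$, so
$\int(dP_j/dP_0)^2dP_0=\exp(\tau^2|a_j|_2^2)\le\sqrt L$. Applying the
Cauchy--Schwarz inequality twice, with $j$ ranging over the block, we get
\[
\frac1L\sum_jP_j(\hat J_i=j)\le L^{-3/4}\sum_j\sqrt{P_0(\hat J_i=j)}
\le L^{-1/4}\le2^{-1/4}<\frac67 .
\]
Thus $\E N\ge k/7$, and~\eqref{EQ:red} yields
$\E|t-A\beta_J|_2^2\ge\uk k\tau^2/14$. Since
$1+eM/k\le3L+4\le L^4$, we have
\[
k\tau^2\ge B/8,\qquad\text{where}\quad B=(u^2/k)\wedge h(k).
\]
A supremum is at least an average and $14\cdot8\cdot2=224$, so it remains
to check that $B\ge\zeta/2$.

If $m=0$, then $k=1$ and $u^2<h(1)$, so $B=u^2\ge\zeta$. If $m\ge1$, then
$kh(k)\le mh(m)\le u^2$, so $B=h(k)$. We consider the three possible values
of $k$. If $k=S$, then $B=h(S)\ge\zeta$. If $k=[M/2]$, then
$B\ge(M/3)\log(1+2e)\ge R/2$. If $k=m$, then $m\le M$, which gives
$h(m)\ge m$ and hence $u\ge m$. The maximality of $m$ gives
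$u^2<2mh(2m)\le4mh(m)$. Therefore
\[
uh(u)=u^2\,\frac{h(u)}{u}\le4mh(m)\,\frac{h(m)}{m}=4B^2 .
\]
In every case $B\ge\zeta/2$. \epr

\subsection{The weight of the full pattern}\label{SUB:ex}

Suppose that $d_\pp$ is replaced by $|\pp|$ in~\eqref{EQ:def}. Take
$n=\sigma=1$, $f_1=\dots=f_M\equiv1$ and $\eta\equiv\sqrt M$. Then $R=1$,
and only the empty and the full patterns have positive prior mass. Their
unnormalized weights are $H^{-1}e^{-Y_1^2/4}$ and $\frac12e^{-M/2}$. The
estimate of $\eta$ is therefore $wY_1$ with $0\le w\le2\exp(Y_1^2/4-M/2)$. On
the event $\{|\xi_1|\le1\}$, whose probability exceeds $2/3$, this estimate
tends to $0$ uniformly as $M\to\infty$. The risk is thus at least $M/2$ for
large $M$. But $\eta$ lies in the span of the dictionary and $R=1$, so
Theorems~3.1 and~3.2 of RT would bound the risk by $O(\log M)$.

\end{document}
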